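\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{times}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\kout}{\textsc{Power-Out}}
\newcommand{\kconn}{\textsc{Power-Conn}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}

\title{Nearly Tight Bounds for Approximating\\ Minimum-Power Vertex Connectivity in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of assigning powers to the vertices of an $n$-vertex digraph so that the resulting network is $k$-outconnected from a root, or $k$-connected, and the total power is minimum. For both problems the best known approximation ratio was $O(k\log n)$, and the best known lower bound was $\Omega(\log n)$. We show that the exponent of $k$ cannot be reduced: for every fixed $\epsilon>0$, a ratio of $k^{1-\epsilon}\,2^{(\log n)^{1-\epsilon}}$ is impossible unless $\mathsf{NP}$ has randomized quasi-polynomial time algorithms. Polylogarithmic ratios are impossible unless $\mathsf{P}=\mathsf{NP}$. We complement this with a deterministic $O(k+\log k\log n)$-approximation for both problems, obtained by rounding a hypergraphic relaxation.
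\end{abstract}

\section{Introduction}

The input of a minimum-power network design problem is a simple digraph $G=(V,E)$ on $n$ vertices, with non-negative arc costs $c$. A \emph{power assignment} is a map $\pi:V\to\mathbb{R}_+$. It activates the spanning subgraph $G_\pi$ formed by the arcs $(u,v)$ with $c_{uv}\le\pi(u)$, and its \emph{power} is $\sum_u\pi(u)$. Thus a vertex pays only for its most expensive outgoing arc, as a wireless transmitter does.

We consider the two basic requirements that protect against vertex failures. In \kout\ we are given a root $r$ and an integer $k$, and $G_\pi$ must be \emph{$k$-outconnected from $r$}: it must have $k$ internally vertex-disjoint $r,v$-paths for every $v\ne r$. In \kconn, $G_\pi$ must be \emph{$k$-connected}: $n>k$, and $G_\pi$ stays strongly connected whenever fewer than $k$ vertices are deleted. In both cases we minimize the power.

For $k=1$, both problems are $\Omega(\log n)$-hard to approximate by a reduction from set cover, and C\u{a}linescu et al.~\cite{CKOZ03} gave $O(\log n)$-approximations. For general $k$, Nutov~\cite{N13} obtained the ratio $O(k\log n)$. To our knowledge neither bound has been improved, and it was open whether a polylogarithmic ratio is possible.

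The neighbouring problems point in both directions. If each arc is paid for separately, a cheapest $k$-outconnected subgraph can be found in polynomial time~\cite{FT89}. Lando and Nutov~\cite{LN10} showed that the minimum-power problem is also polynomial if the paths lead \emph{to} the root. In undirected graphs, the rooted minimum-power problem has an $O(\log k)$-approximation~\cite{CN11}, which has been improved to a constant~\cite[Appendix~A]{Act}. On the other hand, the directed problems with \emph{arc}-disjoint paths are unlikely to have polylogarithmic approximations~\cite{HKMN07,LN10}. In that setting one paying vertex can carry many paths across the same cut, which vertex-disjointness forbids. Our main result is that the vertex-disjoint problems are hard nonetheless. Logarithms are to base $2$.

\begin{thm}\label{thm:hard}
Fix $0<\epsilon<1$. Unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(n^{\mathrm{polylog}\,n})$, neither \kout\ nor \kconn\ has a polynomial-time algorithm with approximation ratio $k^{1-\epsilon}\cdot 2^{(\log n)^{1-\epsilon}}$.
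\end{thm}

The proof rests on the fact that a $k$-clique is well connected from the outside exactly if a matching enters all of its vertices. A clique can therefore evaluate any monotone read-once formula of size $k-1$ whose variables are the powers of other vertices. We obtain hard systems of such formulas from a theorem of Minzer and Zheng~\cite{MZ25}. These formulas have constant size, so their gap is swamped by the known $\log n$ term. We then amplify until $k$ is much larger than $\log n$, losing almost nothing in the exponent.

Our algorithm shows that the linear term in $k$ need not be multiplied by $\log n$. It works with the following common core of the two problems. For $X\subseteq V$, let $\Gamma_\pi(X)$ be the set of vertices outside $X$ that have an arc of $G_\pi$ into $X$. In the \emph{fan problem} we are given a set $S\subseteq V$ of sources. A set is \emph{valid} if it is non-empty and disjoint from $S$, and we require $|\Gamma_\pi(X)|\ge k$ for every valid $X$. By Menger's theorem, this says that each $v\notin S$ is reached from $S$ by $k$ paths that share only $v$.

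A \emph{star} is a pair $K=(u,p)$, where $u\in V$ is its \emph{centre} and $p$ is $0$ or the cost of an arc leaving $u$. Its cost is $c_K=p$, and its \emph{heads} are the vertices $v$ with $(u,v)\in E$ and $c_{uv}\le p$. Let $\Delta(X)$ be the set of stars with centre outside $X$ and a head in $X$. The fan problem has the following relaxation.
\begin{align}
\min\quad & \sum_K c_Kx_K \tag{STAR}\label{star}\\
\text{s.t.}\quad & x(\Delta(X))\ge k && \text{for all valid } X\notag\\
& \textstyle\sum_p x_{(u,p)}=1 && \text{for all } u\in V\notag\\
& x\ge 0.\notag
\end{align}
Write $H_j$ for the $j$th harmonic number. Rounding \eqref{star} gives our second result.

\begin{thm}\label{thm:alg}
There are deterministic polynomial-time algorithms with approximation ratio $2k+8H_kH_n$ for \kout, and $3k+8H_kH_n$ for \kconn.
\end{thm}

These ratios are $O(k)$ once $k\ge\log n\log\log n$, and the two theorems together determine the exponent of $k$. We do not know whether the factor $H_k$ in the second term is needed. In the appendix we rule out polylogarithmic ratios assuming only $\mathsf{P}\ne\mathsf{NP}$, and show that \eqref{star} has integrality gap $\Omega(k/\log k)$ on instances with $k^2+1$ vertices.

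Several of our tools are borrowed. Free edges were used to pad hard vertex-connectivity instances in~\cite{KKL04,LN09}. Minimum satisfying assignments of monotone formulas were studied in~\cite{ABMP01}, and substituting a formula into itself is a standard way to amplify their gap; here the formulas must also stay read-once and small. Our algorithm is a greedy spider algorithm~\cite{KR95} over cores and halos~\cite{N10,FL12}. Its counting follows Nutov's proof~\cite{N21} of the polylogarithmic ratio of Chan et al.~\cite{CLWZ20} for rooted arc-connectivity in quasi-bipartite digraphs. The additional difficulty here is that one vertex can lie on the boundaries of many halos.

\section{Encoding read-once formulas by powers}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. A \emph{formula} will always be built from variables by $\wedge$ and $\vee$, with no variable occurring twice. Its \emph{size} is its number of variables. A set $A$ \emph{satisfies} a formula if the formula is true when exactly the variables in $A$ are true. An instance of \emph{formula cover} consists of a set $U$ of variables, weights $w:U\to\mathbb{Q}_+$, and a list of formulas. The goal is to find a minimum-weight $A\subseteq U$ that satisfies all of them.

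In Section~\ref{sec:gadget} we reduce formula cover to both power problems. Section~\ref{sec:base} creates a gap that is nearly linear in the formula size, for formulas of constant size, and Section~\ref{sec:amp} amplifies it. The parameters are chosen in Section~\ref{sec:together}.

\subsection{The reduction}\label{sec:gadget}

Fix an instance of formula cover whose formulas have size at most $k-1$. After adding unused variables we may assume $|U|\ge k-1$.

We first represent each formula by a digraph on its variables, with designated entry and exit nodes. A single variable is both an entry and an exit. For $\varphi_1\vee\varphi_2$, take the union of the two digraphs and keep all entries and exits. For $\varphi_1\wedge\varphi_2$, add an arc from every exit of $\varphi_1$ to every entry of $\varphi_2$, and keep the entries of $\varphi_1$ and the exits of $\varphi_2$. The two subformulas have no common variable. By induction, $A$ therefore satisfies a formula iff $A$ contains a path from an entry to an exit.

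For each formula $\varphi$ in the list, add a node $s$ with arcs to all entries and a node $t$ with arcs from all exits. Add further elements of $U$ as isolated nodes until the node set is $U_\varphi\cup\{s,t\}$ with $|U_\varphi|=k-1$. Call the result $D_\varphi$, and put $w(s)=0$.

The digraph $G$ has a \emph{base} $B=U\cup\{s,r\}$, and for each $\varphi$ a set of $k$ new vertices
$$Q_\varphi=\{v_\varphi : v\in U_\varphi\cup\{t\}\}.$$
Its arcs are as follows.
\begin{enumerate}
\item[(i)] All arcs inside $B$, all arcs inside each $Q_\varphi$, and all arcs from each $Q_\varphi$ to $B$, at cost $0$.
\item[(ii)] For each $\varphi$ and each $u\in U_\varphi$, the arc $(u,u_\varphi)$, at cost $0$.
\item[(iii)] For each $\varphi$ and each arc $(u,v)$ of $D_\varphi$, the arc $(u,v_\varphi)$, at cost $w(u)$.
\end{enumerate}

\begin{lemma}\label{lem:gadget}
Let $\pi$ be a power assignment, and let $A=\{u\in U:\pi(u)\ge w(u)\}$. The following are equivalent.
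\begin{enumerate}
\item[(a)] $G_\pi$ is $k$-connected.
\item[(b)] $G_\pi$ is $k$-outconnected from $r$.
\item[(c)] For each $\varphi$, every non-empty $X\subseteq Q_\varphi$ has $|\Gamma_\pi(X)|\ge k$.
\item[(d)] For each $\varphi$, $G_\pi$ contains $k$ vertex-disjoint arcs from $B$ to $Q_\varphi$.
\item[(e)] For each $\varphi$, the set $A$ satisfies $\varphi$.
\end{enumerate}
Moreover, the conditions in (c), (d) and (e) are equivalent for each single $\varphi$.
\end{lemma}
\begin{proof}
Menger's theorem gives (a)$\Rightarrow$(b). The root has no arc into $Q_\varphi$, so every path from $r$ to a vertex of $X\subseteq Q_\varphi$ has an internal vertex in $\Gamma_\pi(X)$. This gives (b)$\Rightarrow$(c).

Fix $\varphi$. For non-empty $X\subseteq Q_\varphi$ we have
$$|\Gamma_\pi(X)|=k-|X|+|\Gamma_\pi(X)\cap B|.$$
So (c) is Hall's condition for the matching in (d).

Only the $k$ vertices of $U_\varphi\cup\{s\}$ have arcs into $Q_\varphi$ from outside. A matching as in (d) is thus a bijection $f:U_\varphi\cup\{s\}\to U_\varphi\cup\{t\}$ such that each arc $(u,f(u)_\varphi)$ lies in $G_\pi$. As $f$ is injective and $s$ is not in its image, the sequence $s,f(s),f(f(s)),\dots$ has no repetition and ends in $t$. Each of its steps uses an arc of type (iii). Hence it is an $s,t$-path in $D_\varphi$ with interior in $A$, and $A$ satisfies $\varphi$. Conversely, such a path gives a matching: use arcs of type (iii) along the path and arcs of type (ii) for the remaining nodes.

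Finally assume (d), and delete a set $Z$ of fewer than $k$ vertices. The set $B\setminus Z$ is a non-empty clique, and every other remaining vertex has an arc into it. For each $\varphi$, one of the $k$ matching arcs avoids $Z$, so the clique $Q_\varphi\setminus Z$ is reachable from $B\setminus Z$. This proves (a).
\end{proof}

A feasible $\pi$ thus gives a formula cover $A$ with $w(A)\le\sum_u\pi(u)$. A formula cover $A$ gives a feasible $\pi$ of power $w(A)$, by setting $\pi=w$ on $A$ and $\pi=0$ elsewhere. So the reduction preserves approximation ratios for both \kout\ and \kconn.

\subsection{Towards hardness I: Formulas of constant size}\label{sec:base}

An instance of $q$-CSP over the alphabet $[R]$ consists of variables and a probability distribution on constraints. A constraint $e$ involves at most $q$ distinct variables, and has a set $P_e$ of accepted assignments to them. The \emph{value} of the instance is the largest probability with which one assignment satisfies a random constraint.

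\begin{thm}[Minzer and Zheng~\cite{MZ25}]\label{thm:mz}
For every $q\ge2$ and $\eta>0$, there are arbitrarily large $R$ for which it is $\mathsf{NP}$-hard to distinguish $q$-CSP instances over $[R]$ of value at least $1-\eta$ from those of value at most $R^{-(q-1-\eta)}$.
\end{thm}

Fix $q\ge7$, put $\eta=1/q$, and let $R$ be a sufficiently large constant as in Theorem~\ref{thm:mz}. Write $\sigma=R^{-(q-1-\eta)}$.

A uniformly random assignment shows that the value is at least $\mathbb{E}_e|P_e|/R^q$. If $\mathbb{E}_e|P_e|>R^{1+\eta}$, then the value exceeds $\sigma$ and we know the answer. Otherwise, replace $P_e$ by $\emptyset$ whenever $|P_e|>4R^{1+\eta}$. By Markov's inequality this lowers the value by at most $1/4$. We may therefore assume that $|P_e|\le4R^{1+\eta}$ for all $e$, and that we have to distinguish \emph{yes-instances}, of value at least $1/2$, from \emph{no-instances}, of value at most $\sigma$. Define the constants
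$$h=\lceil\log R\rceil,\qquad \kappa=1+\lceil 4hqR^{1+\eta}\rceil,\qquad g=R^{1-3/q}.$$

\begin{lemma}\label{lem:base}
From such a CSP instance we can construct in polynomial time a weighted set $(U,w)$ and an efficiently samplable distribution $\D$ on formulas of size at most $\kappa$, such that:
\begin{enumerate}
\item[(a)] for a yes-instance, some set of weight at most $2$ satisfies all formulas in the support of $\D$;
\item[(b)] for a no-instance, every set of weight at most $g$ satisfies $\varphi\sim\D$ with probability at most $1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a CSP variable $v$, let $\omega_v$ be the probability that a random constraint involves $v$. Then $\sum_v\omega_v\le q$. The set $U$ has two kinds of elements. For each $v$, each $a\in[R]$ and each $j\in[\kappa^2]$, it has an element $(v,a,j)$ of weight $\omega_v/(q\kappa^2)$. For each $h$-tuple $\mathbf e=(e_1,\dots,e_h)$ of constraints, it has an element $y_{\mathbf e}$ of weight $R\prod_i\Pr[e_i]$.

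To sample from $\D$, draw $e_1,\dots,e_h$ independently and form
\begin{equation}\label{eq:base}
y_{\mathbf e}\ \vee\ \bigvee_{i=1}^h\ \bigvee_{a\in P_{e_i}}\ \bigwedge_{v\in e_i}\,(v,a_v,j_{i,a,v}).
\end{equation}
The indices $j_{i,a,v}\in[\kappa^2]$ are uniformly random subject to being pairwise distinct. So no element occurs twice in \eqref{eq:base}, and its size is at most $\kappa$.

For (a), take an assignment $a^*$ of value at least $1/2$. Choose all elements $(v,a^*_v,j)$, and choose $y_{\mathbf e}$ whenever $a^*$ satisfies none of the constraints in $\mathbf e$. This set satisfies every formula, and its weight is at most $1+R2^{-h}\le2$.

For (b), let $w(A)\le g$. Let $z_{v,a}$ be the fraction of indices $j$ with $(v,a,j)\in A$, and put $L_v=\sum_az_{v,a}$. Then $\sum_v\omega_vL_v\le qg$. Let $\Lambda=R^{1-2/q}$, and call a constraint \emph{light} if all of its variables have $L_v\le\Lambda$. A random constraint fails to be light with probability at most $qg/\Lambda$.

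Assign values to the CSP variables independently at random, so that each $v$ with $L_v\le\Lambda$ takes each value $a$ with probability at least $z_{v,a}/\Lambda$. The expected value of this assignment is at most $\sigma$. Hence
$$\mathbb{E}_e\Big[\mathbf 1[e\text{ is light}]\sum_{a\in P_e}\prod_{v\in e}z_{v,a_v}\Big]\ \le\ \sigma\Lambda^q\ =\ R^{\eta-1}.$$

Suppose for the moment that the indices in \eqref{eq:base} are independent. Then the conjunction belonging to $a\in P_{e_i}$ is true with probability $\prod_{v\in e_i}z_{v,a_v}$. Also $\Pr[y_{\mathbf e}\in A]\le g/R$. By the union bound, \eqref{eq:base} is true with probability at most
$$\frac gR+h\Big(\frac{qg}{\Lambda}+R^{\eta-1}\Big)\ =\ R^{-3/q}+hqR^{-1/q}+hR^{\eta-1}\ \le\ \frac18,$$
since $R$ is large. For each fixed $\mathbf e$ there are fewer than $\kappa$ indices, so independent indices are distinct with probability at least $1/2$. Conditioning on distinctness therefore at most doubles the bound.
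\end{proof}

\subsection{Towards hardness II: Enlarging the formulas}\label{sec:amp}

Let $(U,w,\D)$ be as in Lemma~\ref{lem:base}, and let $M=2\lceil\log(4\kappa)\rceil$. We define $(U_m,w_m,\D_m)$ recursively. The set $U_0$ has one variable, of weight $1$, and $\D_0$ always returns this variable. For $m\ge1$ let
$$U_m=U\times[M]\times U_{m-1},\qquad w_m(u,i,y)=\frac{w(u)\,w_{m-1}(y)}{M}.$$
To sample from $\D_m$, draw $\varphi\sim\D$ and replace each of its variables $u$ by
$$\psi_{u,1}\wedge\dots\wedge\psi_{u,M}.$$
Here the $\psi_{u,i}$ are independent samples from $\D_{m-1}$, and each variable $y$ of $\psi_{u,i}$ is renamed $(u,i,y)$. No variable occurs twice in the result, and its size is at most $(\kappa M)^m$.

\begin{lemma}\label{lem:amp}
For every $m\ge0$:
\begin{enumerate}
\item[(a)] for a yes-instance, some set of weight at most $2^m$ satisfies all formulas in the support of $\D_m$;
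\item[(b)] for a no-instance, every set of weight less than $(g/2)^m$ satisfies a sample of $\D_m$ with probability at most $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear for $m=0$, so let $m\ge1$. For (a), take $A\times[M]\times A'$, where $A$ comes from Lemma~\ref{lem:base}(a) and $A'$ from the induction hypothesis.

For (b), let $A\subseteq U_m$ have weight less than $(g/2)^m$, and put $A_{u,i}=\{y:(u,i,y)\in A\}$. Let $A^*$ be the set of those $u\in U$ for which at least $M/2$ indices $i$ have $w_{m-1}(A_{u,i})\ge(g/2)^{m-1}$. Then
$$w_m(A)\ \ge\ \tfrac12\,w(A^*)\,(g/2)^{m-1},$$
and so $w(A^*)<g$. By Lemma~\ref{lem:base}(b), $A^*$ satisfies the outer formula $\varphi$ with probability at most $1/4$.

Now fix $\varphi$, and let $u\notin A^*$ be one of its variables. By induction, at least $M/2$ of the independent formulas $\psi_{u,i}$ are each satisfied by $A$ with probability at most $1/2$. So the conjunction replacing $u$ is true with probability at most $2^{-M/2}\le1/(4\kappa)$. With probability at least $3/4$, all such conjunctions are false. In that case, by monotonicity, $A$ satisfies the whole formula only if $A^*$ satisfies $\varphi$. The total probability is at most $1/4+1/4$.
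\end{proof}

\subsection{Hardness: Combining the steps}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $q\ge7/\epsilon$. We have $\kappa M=O(R^{1+1/q}\log^2R)$ for fixed $q$, so we may choose $R$ large enough that, in addition to Lemma~\ref{lem:base},
$$\kappa M+1\le R^{1+2/q}\qquad\text{and}\qquad g/4\ge R^{1-4/q}.$$
Given a CSP instance of size $N$, let $m=\lceil(\log N)^{1/\epsilon}\rceil$. Form an instance of formula cover on $(U_m,w_m)$ from $|U_m|+2$ independent samples of $\D_m$.

For a yes-instance the optimum is at most $2^m$. For a no-instance, Lemma~\ref{lem:amp}(b) shows that some set of weight less than $(g/2)^m$ is feasible with probability at most $2^{|U_m|}\cdot2^{-|U_m|-2}=1/4$. Thus any approximation ratio below $(g/4)^m$ separates the two cases with probability at least $3/4$.

Apply the reduction of Section~\ref{sec:gadget} with $k=(\kappa M)^m+1\le R^{(1+2/q)m}$. Then
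$$k^{1-\epsilon}\ \le\ R^{(1+2/q-\epsilon)m}\ \le\ R^{(1-5/q)m}.$$
The number $n$ of vertices and the running time of the construction are $N^{O(m)}$. Since $\log N\le m^\epsilon$, we have $\log n=O(m^{1+\epsilon})$, and hence $(\log n)^{1-\epsilon}=O(m^{1-\epsilon^2})=o(m)$. For large $N$ it follows that
$$k^{1-\epsilon}\cdot2^{(\log n)^{1-\epsilon}}\ <\ R^{(1-4/q)m}\ \le\ (g/4)^m.$$
An algorithm with this ratio for either power problem would therefore solve the problem of Theorem~\ref{thm:mz} in randomized time $N^{\mathrm{polylog}\,N}$.
\end{proof}

\section{Rounding \eqref{star} solutions}\label{sec:round}

We turn to the fan problem. Its relaxation can be solved in polynomial time, as the first group of constraints can be separated by minimum cut computations. To see this, give each star $K$ a node, with an arc of capacity $x_K$ from its centre and arcs of infinite capacity to its heads. The minimum cut from $S$ to a vertex $v\notin S$ is then the minimum of $x(\Delta(X))$ over valid $X\ni v$. Fix an optimal solution $x$, and let $\lp$ be its value.

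\begin{thm}\label{thm:fan}
A feasible assignment for the fan problem of power at most $(2k+8H_kH_{|V\setminus S|})\cdot\lp$ can be found in deterministic polynomial time.
\end{thm}

The algorithm begins by rounding up. Let $\pi_0(u)$ be the largest $p$ such that $\sum_{p'\ge p}x_{(u,p')}\ge1/(2k)$. Then $\pi_0$ has power at most $2k\cdot\lp$, and
\begin{equation}\label{eq:small}
\sum_{p>\pi_0(u)}x_{(u,p)}<\frac1{2k}\qquad\text{for all }u\in V.
\end{equation}
From then on the algorithm only \emph{buys} stars, where buying $(u,p)$ replaces $\pi(u)$ by $\max\{\pi(u),p\}$.

\subsection{Tight sets}

Let $\pi\ge\pi_0$ be the current assignment. Write $\Gamma=\Gamma_\pi$ and $X^+=X\cup\Gamma(X)$. Let $\ell$ be the minimum of $|\Gamma(X)|$ over valid sets, and suppose that $\ell<k$. A valid set attaining this minimum is \emph{tight}. We use the usual uncrossing argument.

\begin{lemma}\label{lem:uncross}
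If two tight sets $X$ and $Y$ intersect, then $X\cap Y$ and $X\cup Y$ are tight. Furthermore $(X\cap Y)^+=X^+\cap Y^+$ and $(X\cup Y)^+=X^+\cup Y^+$.
\end{lemma}
\begin{proof}
We always have $(X\cup Y)^+=X^+\cup Y^+$ and $(X\cap Y)^+\subseteq X^+\cap Y^+$. Since $|\Gamma(X)|=|X^+|-|X|$,
$$2\ell=|X^+\cap Y^+|-|X\cap Y|+|X^+\cup Y^+|-|X\cup Y|\ \ge\ |\Gamma(X\cap Y)|+|\Gamma(X\cup Y)|\ \ge\ 2\ell.$$
Both inequalities are therefore equalities.
\end{proof}

A \emph{core} is an inclusion-minimal tight set. By Lemma~\ref{lem:uncross}, a core that meets a tight set is contained in it. In particular, cores are pairwise disjoint.

For a core $C$, let $\F_C$ be the family of tight sets that contain $C$ and no other core. This family is closed under intersection and union. Its largest member $W_C$ is the \emph{halo} of $C$. Distinct cores have disjoint halos, as otherwise the intersection of two halos would be tight and would contain a core lying in both.

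For $v\in W_C$, let $Y_v$ be the smallest member of $\F_C$ that contains $v$. The number $\ell$, the cores, the halos and the sets $Y_v$ can all be found by minimum vertex cut computations.

\subsection{Finding a cheap spider}

Fix a core $C$ and a vertex $t\in C$. We construct a digraph $D_C$ whose paths describe ways of making all sets in $\F_C$ non-tight. For each $v\in W_C$ it has two \emph{ordinary} nodes, $v$ and $v^\circ$. We encode $X\in\F_C$ by the set of ordinary nodes
$$\widehat X=X\cup\{u^\circ:u\in X^+\cap W_C\}.$$
By Lemma~\ref{lem:uncross} the sets $\widehat X$ are closed under intersection and union, and $\widehat{W_C}$ consists of all ordinary nodes.

Add an arc $(a,b)$ between distinct ordinary nodes if every $\widehat X$ that contains $b$ also contains $a$. This can be tested efficiently, because $\widehat X=\bigcup_{v\in X}\widehat{Y_v}$. No such arc enters a set $\widehat X$. Conversely, if no such arc enters a non-empty set $Z$ of ordinary nodes, then $Z$ is the union, over $b\in Z$, of the smallest sets $\widehat X$ containing $b$. Hence $Z=\widehat X$ for some $X\in\F_C$.

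Next add a source node $s$, and a node for every star $K$ whose centre $u$ is \emph{not} in $\Gamma(W_C)$. The node $K$ has an arc to each of its heads in $W_C$. It has a single incoming arc, which comes from $u^\circ$ if $u\in W_C$, and from $s$ if $u\notin W_C^+$. So every $s,t$-path starts with one star centred outside $W_C^+$, and all of its other stars are centred in $W_C$.

\begin{lemma}\label{lem:path}
After buying the stars on an $s,t$-path of $D_C$, every $X\in\F_C$ has more than $\ell$ in-neighbours.
\end{lemma}
\begin{proof}
Consider the first node of the path that lies in $\widehat X$; it exists because $t\in\widehat X$. Its predecessor is not ordinary, so it is a star $K$ with a head in $X$. Let $u$ be the centre of $K$. The node before $K$ is either $s$, in which case $u\notin W_C^+\supseteq X^+$, or it is $u^\circ\notin\widehat X$. In both cases $u\notin X^+$, so buying $K$ gives $X$ a new in-neighbour.
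\end{proof}

The next lemma shows that little was lost by omitting the stars centred in $\Gamma(W_C)$. This is the purpose of the initial rounding.

\begin{lemma}\label{lem:flow}
Give each star node $K$ capacity $x_K$, and leave everything else uncapacitated. Then $D_C$ has an $s,t$-flow of value $\lambda:=k-\ell-\frac12$.
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, it suffices to show that $x(J)\ge\lambda$ for every set $J$ of star nodes that meets all $s,t$-paths. Let $Z$ be the set of ordinary nodes that can reach $t$ in $D_C-J$. No arc between ordinary nodes enters $Z$, so $Z=\widehat X$ for some $X\in\F_C$.

Let $K\in\Delta(X)$ have centre $u\notin\Gamma(X)\cup\Gamma(W_C)$. Then $K$ is a node of $D_C$ with an arc into $Z$, and its incoming arc comes from $s$ or from $u^\circ\notin Z$. Hence $K\in J$.

It remains to bound the other stars in $\Delta(X)$. Those centred in $\Gamma(X)$ have total value at most $\ell$. If $(u,p)\in\Delta(X)$ and $u\in\Gamma(W_C)\setminus\Gamma(X)$, then $p>\pi(u)\ge\pi_0(u)$. As $|\Gamma(W_C)|=\ell$, inequality \eqref{eq:small} bounds the total value of these stars by $\ell/(2k)\le1/2$. Therefore $x(J)\ge x(\Delta(X))-\ell-\frac12\ge\lambda$.
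\end{proof}

For a star $K$ and a core $C$, let $\dist(K,C)$ be the minimum total cost of the stars other than $K$ on an $s,t$-path in $D_C$ that starts with the arc $(s,K)$. It is infinite if there is no such path. A \emph{spider} is a pair $(K,\Q)$, where $K$ is a star and $\Q$ is a non-empty set of cores. Its \emph{cost} is $c_K+\sum_{C\in\Q}\dist(K,C)$, and its \emph{density} is its cost divided by $|\Q|$. Buying a spider means buying the stars on the corresponding shortest paths.

\begin{lemma}\label{lem:spider}
If there are $\nu$ cores, then a spider of minimum density has density at most $2\,\lp/(\lambda\nu)$. It can be found in polynomial time.
\end{lemma}
\begin{proof}
For each core $C$, decompose the flow of Lemma~\ref{lem:flow} into paths, discarding cycles. Let $f_C(K)\le x_K$ be the flow on the paths that start with $(s,K)$. Then $\sum_Kf_C(K)=\lambda$ and
$$\sum_{K:\,f_C(K)>0}f_C(K)\dist(K,C)\ \le\sum_{K\text{ centred in }W_C}c_Kx_K.$$
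The halos are disjoint, so the right-hand sides add up to at most $\lp$.

For $0<\theta\le x_K$ let $\Q_{K,\theta}=\{C:f_C(K)\ge\theta\}$. We obtain
$$\sum_K\int_0^{x_K}|\Q_{K,\theta}|\,d\theta=\lambda\nu
\qquad\text{and}\qquad
\sum_K\int_0^{x_K}\Big(c_K+\sum_{C\in\Q_{K,\theta}}\dist(K,C)\Big)d\theta\le2\,\lp.$$
So one of the pairs $(K,\Q_{K,\theta})$ is a spider of density at most $2\,\lp/(\lambda\nu)$. To find the best spider, sort the cores by $\dist(K,\cdot)$ for each $K$ and try all prefixes.
\end{proof}

\subsection{The complete algorithm}

\begin{algorithm}\label{alg:round}Round
\begin{algorithmic}[1]
\REQUIRE An optimal solution $x$ of \eqref{star}.
\STATE Set $\pi=\pi_0$.
\WHILE{some valid $X$ has $|\Gamma_\pi(X)|<k$}
\STATE Compute $\ell$, the cores, and the digraphs $D_C$.
\STATE Buy a spider of minimum density. \hfill(Lemma~\ref{lem:spider})
\ENDWHILE
\RETURN $\pi$.
\end{algorithmic}
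\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Consider an iteration that starts with $\nu$ cores and buys $(K,\Q)$. Let $\nu'$ be the number of inclusion-minimal valid sets that still have only $\ell$ in-neighbours afterwards. These sets are pairwise disjoint. Each of them was tight before, and so contains an old core. If it contains a core from $\Q$, then by Lemma~\ref{lem:path} it contains a second old core.

Give weight $1/2$ to the cores in $\Q$ and weight $1$ to the other old cores. Each of the $\nu'$ sets contains weight at least $1$, so $\nu'\le\nu-|\Q|/2$. By Lemma~\ref{lem:spider}, the power increases by at most
$$\frac{2\,\lp}{\lambda\nu}\,|\Q|\ \le\ \frac{4\,\lp}{\lambda}\cdot\frac{\nu-\nu'}{\nu}\ \le\ \frac{4\,\lp}{\lambda}\,(H_\nu-H_{\nu'}).$$

The value $\ell$ never decreases, and there are at most $|V\setminus S|$ cores. So there are at most $|V\setminus S|$ iterations with a given $\ell$. As $\lambda\ge(k-\ell)/2$, together they cost at most $8H_{|V\setminus S|}\,\lp/(k-\ell)$. Summing over $\ell=0,\dots,k-1$ and adding the power of $\pi_0$ gives the theorem.
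\end{proof}

\section{An application: From fans to $k$-connected networks}

We now deduce Theorem~\ref{thm:alg}. Let $\rho=2k+8H_kH_n$, and let $\opt$ be the optimum of the given instance, which we assume to be feasible.

For \kout, try all values $p$ for which $(r,p)$ is a star. For each of them, delete $r$, and for every arc $(r,v)$ of cost at most $p$ create a source whose only arc leads to $v$ and has cost $0$. The solutions of this fan problem correspond to the solutions of \kout\ with $\pi(r)=p$. We skip those $p$ for which \eqref{star} is infeasible, apply Theorem~\ref{thm:fan} to the others, and keep the best result. For the value of $p$ used by an optimal solution, the power is at most $p+\rho(\opt-p)\le\rho\cdot\opt$.

For \kconn\ we need the following result.

\begin{thm}[Lando and Nutov~\cite{LN10}]\label{thm:ln}
Given a digraph with arc costs, an integer $k$ and a vertex $t$, one can compute in polynomial time a minimum-power assignment $\pi$ such that $G_\pi$ has $k$ internally vertex-disjoint $v,t$-paths for every $v\ne t$.
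\end{thm}

Let $S$ be any set of $k$ vertices. Compute an assignment for the fan problem with sources $S$ by Theorem~\ref{thm:fan}, and one assignment for each $t\in S$ by Theorem~\ref{thm:ln}. Let $\pi$ be the pointwise maximum of these $k+1$ assignments. By Menger's theorem, a $k$-connected digraph is feasible for all $k+1$ problems. So the power of $\pi$ is at most $(\rho+k)\cdot\opt$.

Suppose that $G_\pi$ is not $k$-connected. Then there are a non-empty set $X$ with $|\Gamma_\pi(X)|<k$ and a vertex $v\notin X\cup\Gamma_\pi(X)$. Since $\pi$ is feasible for the fan problem, $X$ contains some $t\in S$. Each of the $k$ internally disjoint $v,t$-paths has an internal vertex in $\Gamma_\pi(X)$, which is impossible. This completes the proof of Theorem~\ref{thm:alg}.

\section*{Appendix}

\subsection*{Polylogarithmic ratios are $\mathsf{NP}$-hard}

An instance of \emph{label cover} is a bipartite graph in which each edge $e=(u,v)$ carries a (partial) map $f_e$ from the labels of $u$ to the labels of $v$. A labelling satisfies $e$ if $f_e$ sends the label of $u$ to the label of $v$. The value is the largest fraction of edges that one labelling satisfies. Dinur and Steurer~\cite{DS14} proved that, for every constant $\gamma$, it is $\mathsf{NP}$-hard to distinguish value $1$ from value at most $(\log N)^{-\gamma}$, on instances of size $N$ with at most $N$ labels.

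\begin{thm}
For every constant $\beta$, it is $\mathsf{NP}$-hard to approximate \kout\ or \kconn\ within $(\log n)^\beta$.
\end{thm}
\begin{proof}
We may assume that each edge can be satisfied on its own. Create a variable $(v,a)$ for every vertex $v$ and label $a$. Its weight is the fraction of edges incident with $v$. For each edge $e=(u,v)$ take
$$\bigvee_{b\in\operatorname{im}f_e}\Big((v,b)\wedge\bigvee_{a\in f_e^{-1}(b)}(u,a)\Big).$$
No variable is repeated, because the preimages are disjoint. A labelling of value $1$ gives a formula cover of weight $2$.

Conversely, let $A$ be a formula cover of weight $g$, and let $L_v$ be the number of labels of $v$ in $A$. The average of $L_u+L_v$ over the edges is $g$. So at least half of the edges have $L_u+L_v\le2g$, and hence $L_uL_v\le g^2$. Choosing for each vertex a random one of its labels in $A$ satisfies an expected fraction of at least $1/(2g^2)$ of the edges. If the value is at most $(\log N)^{-\gamma}$, then $g\ge(\log N)^{\gamma/2}/\sqrt2$. The reduction of Section~\ref{sec:gadget} has $n=N^{O(1)}$, so any $\gamma>2\beta$ proves the claim.
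\end{proof}

\subsection*{The integrality gap of \eqref{star}}

\begin{thm}
For infinitely many $k$ there is an instance of the fan problem with $k^2+1$ vertices on which \eqref{star} has integrality gap $\Omega(k/\log k)$.
\end{thm}
\begin{proof}
Let $L\ge2$, $b=2^{L-2}$ and $k=bL+1$. Let $U$ consist of $k-1$ variables of weight $1$. A uniformly random partition of $U$ into $b$ blocks of size $L$ defines a formula, which is true iff all variables of some block are true. A fixed set of size at most $|U|/2$ satisfies it with probability at most $b2^{-L}=1/4$. Since $2^{|U|}4^{-|U|}<1$, there is a list of $|U|$ such formulas for which every formula cover has size more than $|U|/2$.

Build $G$ as in Section~\ref{sec:gadget}, and let $S=B$. This digraph has $(k+1)+k(k-1)=k^2+1$ vertices. By Lemma~\ref{lem:gadget}, the optimum of the fan problem exceeds $|U|/2$.

Define $x$ by $x_{(u,1)}=1/b$ and $x_{(u,0)}=1-1/b$ for $u\in U$, and $x_{(v,0)}=1$ for all other vertices $v$. Its cost is $|U|/b$. Let $X$ be valid, and choose $\varphi$ with $X'=X\cap Q_\varphi\ne\emptyset$. All stars in $\Delta(X')$ are centred in $B\cup(Q_\varphi\setminus X')$, so $\Delta(X')\subseteq\Delta(X)$. The vector $x$ is the average of the $b$ assignments that give power $1$ to a single block of $\varphi$. Each of these satisfies $\varphi$, so by Lemma~\ref{lem:gadget} it gives $X'$ at least $k$ in-neighbours. Therefore $x(\Delta(X))\ge k$, and the gap exceeds $b/2=\Omega(k/\log k)$.
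\end{proof}

\end{document}
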